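\documentclass{amsart}
\usepackage{amsfonts,amssymb,enumerate,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diag}{diag}

\title{Degrees and stretch factors of pseudo-Anosov homeomorphisms that are not virtual lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all pairs $(g,d)$ for which the closed surface of genus $g$ carries a pseudo-Anosov homeomorphism with stretch factor of degree $d$, no power of which is a lift through a branched cover. We also show that every non-quadratic stretch factor is attained by such a homeomorphism in every sufficiently large genus.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S=S_g$ is the closed oriented surface of genus $g\geq2$, and pseudo-Anosov homeomorphisms of $S$ preserve orientation. Following Leininger and Reid \cite{LR}, we call a pseudo-Anosov $f\colon S\to S$ a {\em virtual lift} if $pf^n=\phi p$ for some $n>0$, some branched cover $p\colon S\to\Sigma$ of degree at least two, and some pseudo-Anosov $\phi\colon\Sigma\to\Sigma$. As in \cite{LR}, the surface $\Sigma$ may be nonorientable, and may have marked points at which the foliations have one prong.

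If $f$ has orientable foliations and its stretch factor $\lambda(f)$ is quadratic, then $f$ is a virtual lift from a torus, by a theorem of Franks and Rykken \cite{FR}. Farb asked whether any bound on the degree of $\lambda(f)$ forces $f$ to be a virtual lift once $g$ is large. Leininger and Reid gave counterexamples, with orientable foliations, for each even degree $d\geq4$ in each genus $g\geq\frac d2+2$. Yazdi independently found counterexamples of degree $6$ in all large genera (see \cite[\S1]{LR}). Neither result covers any odd degree, or the full range of even degrees. We settle all cases.

\begin{maintheorem}
There is a pseudo-Anosov homeomorphism of $S_g$ that has stretch factor of degree $d$ over $\mathbb Q$ and is not a virtual lift if and only if $g\geq3$ and
\[ d\text{ is even and }4\leq d\leq 6g-6,\qquad\text{or}\qquad d\text{ is odd and }3\leq d\leq 3g-3. \]
It can be chosen with orientable foliations if and only if, in addition, $d\leq 2g$ in the even case and $d\leq g$ in the odd case.
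\end{maintheorem}

The upper bounds hold for every pseudo-Anosov, by work of Thurston \cite{Thu} and Long \cite{Long}, and Strenner \cite[Theorem 1.1]{Str} showed that all the degrees they permit occur. So, outside the cases $g=2$ and $d=2$, excluding virtual lifts does not exclude any degree.

One could weaken Farb's question by letting the bound on the genus depend on the stretch factor itself. Our second result shows that this fails for {\em every} stretch factor that is not quadratic.

\begin{theorem}\label{T:lambda}
Let $\lambda$ be the stretch factor of a pseudo-Anosov homeomorphism of a closed oriented surface, and suppose that $\lambda$ has degree at least $3$. For every sufficiently large $g$ there is a pseudo-Anosov homeomorphism of $S_g$, with orientable foliations and stretch factor exactly $\lambda$, that is not a virtual lift.
\end{theorem}

There are several other related results. Futer and Taylor observed that degree $6g-6$ prevents lifting from lower genus \cite[Corollary 1.4]{Str}, and Bestvina and Fujiwara \cite[Lemma 6.2]{BF} gave an obstruction that does not involve the stretch factor. Lanneau and Liechti \cite{LL} realized each even degree up to $2g$ in every component of every stratum of Abelian differentials. Strenner obtains odd degrees by lifting from nonorientable surfaces; in \cite{Str2} he gives a test showing that certain maps are not themselves lifts of that kind.

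We end the Introduction with an outline of the proofs. The examples in the Main Theorem come from Penner's construction \cite{Pen} with large exponents, and their degrees are computed by Strenner's method. For odd degrees we use curves whose intersection matrix looks as if it were lifted from a nonorientable surface, but we twist four times as much in one direction as in the other. This keeps the degree odd and destroys the symmetry. The idea of detecting branched covers with large Euclidean cylinders is taken from \cite{LR}. Here the cylinders are shown to occupy almost all of the area, so that a count of areas replaces the hyperbolic geometry used there. For Theorem~\ref{T:lambda} we glue copies of a fixed translation surface along periodic families of slits. If matching slits had the same position in their copies, the result would be a branched cover; we make them follow different orbits.

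\section{Euclidean cone metrics and branched covers}

A {\em flat surface} is a closed oriented surface with a Euclidean cone metric given, away from the cone points, by charts with transition maps $z\mapsto\pm z+c$. It is a {\em translation surface} if all the signs are $+$. A {\em singularity} is a point of cone angle greater than $2\pi$. {\em Cylinders} are open, embedded, Euclidean, and free of cone points, and their closed geodesics are called {\em cores}. Every pseudo-Anosov of $S$ is an affine map of a flat surface, with derivative $\pm\diag(\lambda,\lambda^{-1})$, and conversely. Its foliations are orientable exactly when this can be taken to be a translation surface.

A {\em flat cover} is a branched cover given in charts by $z\mapsto\pm z+c$, and a {\em translation cover} is one given by $z\mapsto z+c$. A {\em symmetry} is an isometry of order two preserving the horizontal and the vertical foliation. All these notions are unaffected if a diagonal matrix is applied to the charts.

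\begin{lemma}\label{L:reduce}
Suppose that $f$ is a virtual lift with flat surface $X$, and that $\lambda(f)$ has degree at least $3$. Then either
\begin{enumerate}[(a)]
\item $X$ has an orientation reversing symmetry without fixed points, or
\item there is a flat cover $X\to\Sigma$ of degree at least two, where $\Sigma$ has a singularity.
\end{enumerate}
If $X$ is a translation surface and (b) holds, then $X$ has a symmetry with derivative $-I$, or a translation cover of degree at least two onto a surface of genus at least two.
\end{lemma}

\begin{proof}
If $pf^n=\phi p$, then the flat metric and foliations of $f$ are pulled back from those of $\phi$; see \cite[\S3]{LR}. If $\Sigma$ is nonorientable, lift $p$ to the orientation double cover. Either the lift has degree one, which gives (a), or we may replace $\Sigma$ by this cover. An oriented $\Sigma$ with no singularity is a torus or a sphere with four cone points of angle $\pi$, and then $\lambda(f)^n$ is quadratic. This is impossible, because $\lambda(f)^n$ and $\lambda(f)$ have the same degree \cite[Lemma 8.2]{Str}.

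For the last statement, suppose the foliations of $\Sigma$ are not orientable, and lift $p$ to the double cover that orients them. The lift is a translation cover. If it has degree one, the deck involution is the required symmetry.
\end{proof}

The next lemma is a variation on \cite[Lemma 3.2]{LR}.

\begin{lemma}\label{L:parallelogram}
Let $p\colon X\to\Sigma$ be a flat cover, where $\Sigma$ has a singularity. If an open parallelogram $P\subset X$ lies in two cylinders of different slopes, then $\area p(P)\geq\frac12\area P$.
\end{lemma}

\begin{proof}
It suffices to show that a generic fiber has at most two points in $P$. Two points of such a fiber are related by a germ $z\mapsto\pm z+u$ that preserves $p$. Among three points, two are related by a translation through some $u\neq0$. One of the two cylinders, say $C$, has cores that are not parallel to $u$.

Lift $p|_C$ to a holomorphic map $\tilde p$ on the universal cover of $C$, a strip in $\mathbb C$. By analytic continuation, $\tilde p(z+u)=\tilde p(z)$ wherever both sides are defined. Hence $\tilde p$ extends to a nonconstant doubly periodic map $\mathbb C\to\Sigma$, and so $p(C)=\Sigma$. But every preimage of a singularity is a singularity, and $C$ contains none.
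\end{proof}

\section{Pseudo-Anosovs from multitwists}

A {\em diagram} on $S$ consists of two finite families $A,B$ of simple closed curves, the two {\em colors}. Curves of the same color are disjoint, curves of different colors are transverse, and the complementary regions, or {\em faces}, are disks. Parallel curves are allowed. The diagram is {\em taut} if no face is a bigon; its curves are then essential and in minimal position. It is {\em coherent} if the curves can be oriented so that all crossings of $A$ with $B$ have the same sign.

Let $\Omega$ be the symmetric matrix, indexed by $A\cup B$, that counts crossings, and let $N$ be its $A\times B$ block. The {\em rank} $r$ of the diagram is the rank of $N$. A {\em pairing} is an involution $c\mapsto c^*$ of the set $A\cup B$ that exchanges the colors, preserves $\Omega$, and satisfies $\Omega_{cc^*}=0$. It need not come from a homeomorphism.

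We call a taut diagram {\em admissible} if
\begin{enumerate}
\item two of its curves meet exactly once, and
\item some curve meets each of three pairwise non-isotopic curves of the diagram an odd number of times.
\end{enumerate}
The aim of this section is the following result.

\begin{theorem}\label{T:criterion}
Suppose $S$ has an admissible diagram of rank $r$. Let $d=2r$, or let $d=r$ and suppose the diagram has a pairing. If $d\geq3$, then $S$ carries a pseudo-Anosov with stretch factor of degree $d$ that is not a virtual lift. If the diagram is coherent, its foliations are orientable.
\end{theorem}

\subsection{The flat metrics}
Given positive vectors $x,y\in\mathbb R^{A\cup B}$, put $v_a=(x_a,y_a)$ for $a\in A$ and $v_b=(x_b,-y_b)$ for $b\in B$. The cell structure dual to the diagram has one square for each crossing of a curve $a$ with a curve $b$. Make this square a parallelogram, with the sides crossed by $a$ equal to $\pm v_a$ and the sides crossed by $b$ equal to $\pm v_b$. As in Thurston's construction \cite{Thu}, this defines a flat surface $X(x,y)$. A face with $2k$ sides gives a point of angle $k\pi$, and a coherent diagram gives a translation surface.

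The parallelograms crossed by a curve $c$ form its {\em strip}. The universal cover of the strip is the region between a broken line $\ell$ and $\ell+v_c$. The edges of $\ell$ are the vectors of the curves crossing $c$, and $\ell$ is invariant under translation by
\begin{equation}\label{E:w}
w_c=\big((\Omega x)_c,\mp(\Omega y)_c\big),
\end{equation}
with the upper sign for $c\in A$. For an integer $k$, replacing $v_c$ by $v_c+kw_c$ means making the substitution
\begin{equation}\label{E:retile}
x_c\mapsto x_c+k(\Omega x)_c,\qquad y_c\mapsto y_c-k(\Omega y)_c .
\end{equation}
Provided the new entries are positive, this only retiles the same strip, because $\ell+v_c+kw_c=\ell+v_c$. The flat surface is unchanged, and its marking changes by the Dehn twist $T_c^{\pm k}$, with the sign determined by the color of $c$.

To treat both cases of Theorem~\ref{T:criterion} together, we divide the curves into {\em blocks} $K_i$ of size $\kappa$, and define weights $\rho_c$ and a matrix $W$.
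\begin{itemize}
\item If $d=2r$, the blocks are single curves, $\kappa=1$, $\rho_c=1$ and $W=\Omega$.
\item If $d=r$, the blocks are the pairs $\{a_i,b_i\}$ with $b_i=a_i^*$. Here $\kappa=2$, $\rho_{a_i}=2$, $\rho_{b_i}=1$ and $W=2N$.
\end{itemize}
In both cases $W$ is symmetric of rank $d$, its diagonal is zero, and its graph is connected. If $x_c=\rho_c\xi_i$ for all $i$ and $c\in K_i$, then
\begin{equation}\label{E:W}
(\Omega x)_c=(W\xi)_i/\rho_c\qquad(c\in K_i).
\end{equation}
Write $y_c=\rho_c\eta_i$ in the same way, and for an integer $m>0$ set
\[ Q_i=I+m\,e_ie_i^{\top}W,\qquad T_i=\prod_{c\in K_i}T_c^{\pm\rho_c^2m}. \]
By \eqref{E:retile} and \eqref{E:W}, the retiling associated with $T_i$ replaces $(\xi,\eta)$ by $(Q_i\xi,Q_i^{-1}\eta)$.

Choose a walk $i_1,\dots,i_k$ that traverses every edge of the graph of $W$. Retrace it by setting $i_{k+s}=i_{k-s}$, obtaining a closed walk of length $L=2k-2$; we read its indices modulo $L$. The matrices
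\[ M=Q_{i_L}\cdots Q_{i_1},\qquad M'=Q_{i_1}\cdots Q_{i_L} \]
are entrywise at least $I+mW$, so they are primitive. Let $\xi^0$ and $\eta^L$ be positive eigenvectors of $M$ and $M'$, with eigenvalues $\lambda_m$ and $\lambda_m'$, and put
\[ \xi^t=Q_{i_t}\xi^{t-1},\qquad \eta^{t-1}=Q_{i_t}\eta^t\qquad(1\leq t\leq L). \]
All these vectors are positive, so the pairs $(\xi^t,\eta^t)$ describe tilings of a single flat surface $X_m$. In the $t$-th tiling, the strip of $c$ follows the curve $h_t(c)$, where $h_t=T_{i_1}\cdots T_{i_t}$. We have $\xi^L=\lambda_m\xi^0$ and $\eta^L=\eta^0/\lambda_m'$, and comparing areas gives $\lambda_m'=\lambda_m$. Thus $h_L$ is represented by an affine pseudo-Anosov $f_m\colon X_m\to X_m$ with stretch factor $\lambda_m$.

\subsection{The degree}
The following is Strenner's theorem \cite[Theorem 5.3]{Str} in matrix form. As our $W$ is not presented as an intersection matrix when $\kappa=2$, we include a proof, which follows his strategy.

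\begin{proposition}\label{P:degree}
For all large $m$, the degree of $\lambda_m$ is $d$.
\end{proposition}

\begin{proof}
The matrix $M$ has determinant one and fixes $\ker W$ pointwise. Its characteristic polynomial $\chi_m$ on the quotient by $\ker W$ is monic and integral of degree $d$, has $\lambda_m$ as a simple root, and satisfies $\chi_m(0)\neq0$. Applying $Q_i$ to a real vector $z$ increases $z^\top Wz$ by $2m(Wz)_i^2$. So if $Mz-z\in\ker W$, every factor of $M$ fixes $z$, and $Wz=0$. Hence $\chi_m(1)\neq0$.

We claim that the eigenvalues of $M$ other than $\lambda_m$ approach the set $\{0,1\}$ as $m\to\infty$. This suffices. Indeed, if $\chi_m$ were reducible for infinitely many $m$, then the nonconstant monic factors not vanishing at $\lambda_m$ would have bounded coefficients. One of them would occur infinitely often, and would have $0$ or $1$ as a root.

Consider any sequence of nonzero complex vectors $z_0$, indexed by values of $m$ tending to infinity. Put $z_t=Q_{i_t}z_{t-1}$, normalize so that $\max_{0\leq t\leq L}|z_t|=1$, and pass to a subsequential limit. Writing $Z_i=\{z:(Wz)_i=0\}$, in the limit we have
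\[ z_t-z_{t-1}\in\mathbb Ce_{i_t},\qquad z_{t-1},z_t\in Z_{i_t}\qquad(1\leq t\leq L). \]
We use repeatedly that, when $W_{ij}\neq0$, two vectors of $Z_j$ that differ by a multiple of $e_i$ are equal. In particular:
\begin{equation}\label{E:zero}
\text{if }z_0=0,\text{ then }z_1=\dots=z_{L-1}=0\text{ and }0\neq z_L\in\mathbb Ce_{i_L}.
\end{equation}
It follows that $M$ is bounded, independently of $m$, on the hyperplane $\{z:(Mz)_{i_L}=0\}$. So its second singular value is bounded, and every other eigenvalue $\theta$ satisfies $\lambda_m|\theta|=O(\|M\|)=O(m^L)$. Since $\lambda_m\geq M_{i_Li_L}\geq m^L$, these eigenvalues are bounded.

Now take eigenvectors whose eigenvalues converge to some $\theta\neq0$. In the limit $z_L=\theta z_0$, and $z_0\neq0$ by \eqref{E:zero}. Moreover $z_L\in Z_{i_1}$ and $z_0\in Z_{i_L}=Z_{i_2}$. The second of these gives $z_1=z_0$. By induction on $s$ we also have $z_{k+s}=z_{k-1-s}$ for $0\leq s\leq k-2$, since both vectors lie in $Z_{i_{k-1-s}}$ and they differ by a multiple of $e_{i_{k-s}}$. Therefore $z_L=z_1=z_0$ and $\theta=1$.
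\end{proof}

\subsection{Large cylinders}
Scale $X_m$ to have area one. All limits below are taken as $m\to\infty$.

\begin{lemma}\label{L:cylinders}
For large $m$, $1\leq t\leq L$ and $c\in K_{i_t}$, there is a maximal cylinder $C_t(c)\subset X_m$ with core $h_t(c)=h_{t-1}(c)$. These cylinders have the following properties.
\begin{enumerate}[(i)]
\item Each has area at least $1/\kappa-o(1)$, and for fixed $t$ their union has area $1-o(1)$.
\item For fixed $t$, after applying a diagonal matrix of determinant one, the cores have slope $\pm1$ and length $o(1)$, and the heights tend to infinity. If $\kappa=2$, the cores of the two cylinders have opposite slopes, and lengths in the ratio $1:2$.
\item If $t<L$ and $c\in K_{i_t}$ meets $c'\in K_{i_{t+1}}$ exactly once, then $C_t(c)\cap C_{t+1}(c')$ contains a parallelogram of area $1/\kappa-o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a nonnegative vector has a largest entry in position $i_{t-1}$, then after applying $Q_{i_t}$ the entry in position $i_t$ is at least $m$ times every other. So $M$ preserves the closed cone of nonnegative vectors with a largest entry in position $i_L$, and this cone contains $\xi^0$. Consequently the $i_t$-entry of $\xi^t$ is at least $m$ times every other entry. The same argument applies to the $i_{t+1}$-entry of $\eta^t$.

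Apply a diagonal matrix that makes these two entries equal to $1$; ratios of areas do not change. In the $t$-th tiling, $v_c$ now tends to $(\rho_c,0)$ for $c\in K_{i_t}$, to $(0,\pm\rho_c)$ for $c\in K_{i_{t+1}}$, and to $0$ for all other $c$. The parallelograms at crossings between these two blocks tend to rectangles of equal area, and the others have area tending to zero. Each curve in the two blocks crosses a fraction $1/\kappa$ of the rectangles, and the broken lines bounding its strip become straight in the limit. The strip therefore contains a cylinder occupying all but $o(1)$ of its area. This proves (i) and (iii).

With $i=i_t$, equations \eqref{E:w} and \eqref{E:W} give the core vector
\[ w_c=\rho_c^{-1}\big((W\xi^t)_i,\mp(W\eta^t)_i\big). \]
Its first coordinate tends to zero, its second is bounded, and the total area has a positive limit. Rescaling to unit area so that the two coordinates have equal absolute value gives (ii).
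\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:criterion}]
By Proposition~\ref{P:degree}, it remains to show that $f_m$ is not a virtual lift when $m$ is large. Note that in the metric of Lemma~\ref{L:cylinders}(ii), a closed geodesic of length $o(1)$ cannot meet the cores of $C_t(c)$ at a right angle, since it would have to cross the whole cylinder.

\medskip\noindent{\bf Claim.} $X_m$ has no symmetry.\medskip

Suppose $\tau$ is a symmetry. By (i), the maximal cylinder $\tau(C_t(c))$ meets some $C_t(c')$. The two are not perpendicular, so they are parallel, and hence equal. Comparing core lengths gives $c'=c$. Thus $\tau$ preserves every $C_t(c)$. It also preserves orientation, since otherwise it would change the sign of every slope.

Suppose inductively that $\tau$ fixes the isotopy classes of the curves in $K_{i_1},\dots,K_{i_{t-1}}$. Then it commutes with $h_{t-1}$ up to isotopy. For $c\in K_{i_t}$ it fixes $h_{t-1}(c)$, and so it fixes $c$. (This induction appears in \cite[\S4]{LR}.) Therefore $\tau$ preserves the geodesic representative of each curve of the diagram, in the hyperbolic metric conformal to $X_m$. An involution of a set of odd size has a fixed point, so by condition (2), $\tau$ fixes three points on one of these geodesics. It then fixes that geodesic pointwise, and is the identity. This proves the claim.

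\medskip
If $f_m$ is a virtual lift, Lemma~\ref{L:reduce} now gives a flat cover $p\colon X_m\to\Sigma$ of some degree $n\geq2$, where $\Sigma$ has a singularity. A cover of degree two has a deck involution, so $n\geq3$ and $\area\Sigma=1/n\leq1/3$. By condition (1) and the choice of walk, there is a $t$ such that Lemma~\ref{L:cylinders}(iii) applies to every $c\in K_{i_t}$. Lemma~\ref{L:parallelogram} then gives
\[ \area p(C_t(c))\geq\frac1{2\kappa}-o(1)\qquad(c\in K_{i_t}). \]
For $\kappa=1$ this is already a contradiction.

For $\kappa=2$ it shows that $n\leq4$. Suppose the images of the two cylinders overlap. Then the image of a generic core $\gamma$ passing through the overlap has a lift that enters the other cylinder at a right angle. That lift closes up with length at most $4|\gamma|=o(1)$, which is impossible. So the images are disjoint, and $\area\Sigma\geq\frac12-o(1)$, again a contradiction.
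\end{proof}

\section{Surfaces and multicurves}

We build admissible diagrams from four initial ones by four moves. Move $k$ raises the genus by one and the rank by $k$. The use of parallel copies and small circles to raise the rank is in the spirit of \cite[\S6]{Str}.

\subsection{The moves}
To {\em copy} a curve $c$ along a side of a face is to add a parallel curve on the bank of $c$ where that side lies. This inserts a ring of rectangles, and leaves the number of sides of each old face unchanged.

\medskip\noindent{\bf Move 1.} Remove a small disk centered on an edge of a curve $c$, glue in a one-holed torus, and continue $c$ across it along an essential arc. Inside the torus add a curve $v$ of the color of $c$, nonseparating and disjoint from the arc. Add also a curve $u$ of the other color, meeting the arc and $v$ once each. On each bank of the edge, one side of a face is replaced by five sides, lying on $c,u,v,u,c$.

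\medskip\noindent{\bf Move 2.} Given a side of a face $F$ on a curve $c$, add a copy $c'$ along it. Add a small circle $o$ of the other color, crossing the new side of $F$ twice, and apply Move 1 to the edge of $c'$ inside $o$. The two bigons inside $o$ become hexagons, with sides on $o,c',u,v,u,c'$. The face $F$ and one rectangle each gain two sides.

\medskip\noindent{\bf Move 3.} Suppose a face $F$ has nonadjacent sides on curves $c$ and $\hat c$ of different colors. Add copies $c'$ and $\hat c'$ along these sides. Push a finger of $\hat c'$ across $F$ and just through $c'$, creating two crossings and a bigon. This turns two rectangles into hexagons, and cuts $F$ into two faces, each with at least four sides. Finally, apply Move 2 to the side of the bigon on $c'$.

\medskip
Move 3 is always available in genus at least two, since some face has at least six sides.

\begin{lemma}\label{L:moves}
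For $k=1,2,3$, Move $k$ preserves tautness and the intersection numbers of the old curves, raises the genus by one, and raises the rank by $k$. Move 1 preserves coherence. Suppose the diagram is taut and $c$ meets, once each, two curves with different rows in $\Omega$. Then the new diagram is admissible, and it remains so after further Moves 1--3.
\end{lemma}

\begin{proof}
The descriptions show that the faces remain disks, that no new bigon survives, and that old intersection numbers are unchanged. In Move 1, we can orient $u$ and then $v$ so as to preserve coherence.

If a curve meets only one other curve, deleting both lowers the rank by one. Applying this to $v,u$, and then to $o,c'$, computes the rank for Moves 1 and 2. After the finger is pushed in Move 3, subtract from the row and column of $N$ belonging to the two copies those of the originals. The result is $N\oplus(2)$, and Move 2 then adds two more to the rank.

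For the last statement, the curve to which Move 1 is applied is $c$ or an iterated copy of $c$. It meets $u$ and the two given curves once each. These three curves have different rows, since only $u$ meets $v$. Their rows remain different after further moves, so they are never isotopic.
\end{proof}

In a paired diagram, a {\em double site} consists of two distinct faces: one with nonadjacent sides on curves $c,\hat c$ of different colors, and one with nonadjacent sides on $c^*,\hat c^*$. If $\hat c=c^*$, we require that the two chosen sides on $c$ lie on opposite banks, and likewise for $\hat c$.

\begin{lemma}\label{L:paired}
Applying Move 1, or Move 2, at both $c$ and $c^*$ takes a paired diagram to a paired diagram. So does applying Move 3 at both faces of a double site, and the result again has a double site.
\end{lemma}

\begin{proof}
For Move 3, the definition of a double site ensures that the first move leaves the chosen sides of the second face intact. In all cases, pair each curve created by the first move with the corresponding curve created by the second.

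Give each new copy the old curve that it descends from as its {\em parent}. Let each old curve be its own parent, and give $o,u,v$ no parent. The intersection number of two curves is that of their parents (zero if a parent is missing), plus a correction when both were created by the same move. The corrections are the same for the two moves. Hence the pairing preserves $\Omega$, and paired curves are disjoint.

After Move 3, a hexagon inside $o$ has nonadjacent sides on $o$ and $v$. Together with a hexagon inside $o^*$, it forms a double site.
\end{proof}

The last move applies to a coherent diagram with exactly two faces. It requires a curve $c$ with exactly two crossings, one of whose edges separates the two faces.

\medskip\noindent{\bf Move 0.} Pass to a regular neighborhood of $A\cup B$, and add a {\em twin} $c'$ of $c$ as follows. The twin crosses the same two curves as $c$, in the same directions. It does so just to the left of $c$ at the start of the given edge, and just to the right of $c$ at its end. Its two edges run along new bands, attached so that the surface stays oriented. Cap off the boundary with disks.

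\begin{lemma}\label{L:twin}
Move 0 raises the genus by one and preserves the rank. The new diagram is taut and coherent with two faces, and the move can be repeated at $c'$. After any number of repetitions, $c$ and $c'$ are not isotopic.
\end{lemma}

\begin{proof}
The first band joins the two boundary components into one. The second divides this into two, one on each side of the band. So the Euler characteristic drops by two, and $c'$ satisfies the hypothesis of the move. The curves $c$ and $c'$ have equal rows, and coherence is preserved. In a coherent diagram the number of sides of each face is divisible by four, so the diagram is taut.

An annulus between $c$ and $c'$ would be cut into at least two rectangular faces. These would be all the faces, and the surface would be a torus.
\end{proof}

\subsection{The initial diagrams}
The diagram $\mathcal D_{g,r}$ will have genus $g$ and rank $r$. All four are taut.

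\medskip\noindent$\mathcal D_{2,3}$. Take the double cover of the sphere branched over the vertices of a hexagon. The edges lift to a closed chain $c_1,\dots,c_6$, colored alternately, in which consecutive curves meet once. There are four hexagonal faces. With the pairing $c_i^*=c_{i+3}$, the matrix $N$ has zeros on the diagonal and ones elsewhere, so its rank is $3$. The deck involution exchanges the banks of every $c_i$. Hence a face and its image, with their sides on $c_1$ and $c_4$, form a double site.

\medskip\noindent$\mathcal D_{2,2}$. Delete $c_6$ from $\mathcal D_{2,3}$. The remaining chain is coherent, has rank $2$, and has two octagonal faces. These lie in the two pairs of pants bounded by $c_1\cup c_3\cup c_5$, so Move 0 applies at $c_3$.

\medskip\noindent$\mathcal D_{3,3}$. Glue six unit squares, with right neighbors given by the permutation $(12)(34)(56)$ and upper neighbors by $(23)(45)(61)$. The horizontal and vertical midlines form a coherent closed chain of six curves, with the same matrix and pairing as $\mathcal D_{2,3}$. The commutator of the permutations consists of two $3$-cycles, so there are two faces and the genus is $3$. Some edge separates the two faces, so Move 0 applies.

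\medskip\noindent$\mathcal D_{3,5}$. This is the diagram in Figure~\ref{F:35}. It has eight hexagonal and ten rectangular faces, and
\[ N=\begin{pmatrix}0&2&2&1&0\\2&0&2&1&0\\2&2&0&2&0\\1&1&2&0&1\\0&0&0&1&0\end{pmatrix},\qquad\det N=-16. \]
Thus $a_i^*=b_i$ is a pairing. The diagram is admissible, since $a_4$ meets $b_1,b_2,b_5$ once each. The hexagon inside $b_3$ with sides on $a_1,b_5$ and the hexagon inside $a_3$ with sides on $b_1,a_5$ form a double site.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw[gray] (0,-2) rectangle (8,2);
\foreach \s in {1,-1}{
 \draw[thick,domain=0:8,samples=80] plot (\x,{\s*(1-.6*sin(45*\x))});
 \draw[thick,dashed,domain=0:8,samples=80] plot (\x,{\s*(1+.6*sin(45*\x))});
 \draw[thick] (2,\s*.95)--(2,\s*2);
 \draw[thick,dashed] (6,\s*.95)--(6,\s*2);
 \draw[thick,densely dashed,fill=gray!30] (2,\s*.8) circle (.15);
 \draw[thick,fill=gray!30] (6,\s*.8) circle (.15);}
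\draw[thick,dashed] (2,0) circle (1.2);
\draw[thick] (6,0) circle (1.2);
\node at (7.2,1.65) {$a_1$}; \node at (7.2,-1.65) {$a_2$};
\node at (.8,1.65) {$b_2$}; \node at (.8,-1.65) {$b_1$};
\node at (.5,0) {$b_3$}; \node at (7.5,0) {$a_3$};
\node at (2,2.2) {$a_4$}; \node at (6,2.2) {$b_4$};
\node at (2.42,.75) {$b_5$}; \node at (6.42,.75) {$a_5$};
\end{tikzpicture}
\caption{The diagram $\mathcal D_{3,5}$, with $A$ solid and $B$ dashed. Opposite sides of the rectangle are identified. The four shaded disks are removed, and each boundary circle is glued to its reflection in the horizontal midline. This gives the curves $b_5$ and $a_5$, and closes up $a_4$ and $b_4$.}
\label{F:35}
\end{figure}

\section{Proof of the main theorem}

One case needs a separate example.

\begin{lemma}\label{L:33}
There is a pseudo-Anosov of $S_3$, with orientable foliations and cubic stretch factor, that is not a virtual lift.
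\end{lemma}

\begin{proof}
Glue six squares, with right neighbors given by $(234)(56)$ and upper neighbors by $(12)(45)$. The commutator has cycle type $(4,2)$, so the genus is $3$ and the cone angles are $8\pi$ and $4\pi$. Order the vertical midlines as $\{1,2\},\{3\},\{4,5\},\{6\}$. Compose the positive twists in the horizontal midlines with the negative twists in the vertical ones, the latter with multiplicities $D=\diag(1,4,1,1)$. We have
\[ N=\begin{pmatrix}1&0&0&0\\1&1&1&0\\0&0&1&1\end{pmatrix},\qquad NDN^\top=\begin{pmatrix}1&1&0\\1&6&1\\0&1&2\end{pmatrix}. \]
By Thurston's construction \cite{Thu}, the result is a pseudo-Anosov on a translation surface $X$ with these cone angles. Moreover $\lambda+\lambda^{-1}-2$ is the largest root of the characteristic polynomial $P(\mu)=\mu^3-9\mu^2+18\mu-9$ of $NDN^\top$. Now
\[ t^3P(t+t^{-1}-2)=(t^3-9t^2+6t-1)(t^3-6t^2+9t-1), \]
and both factors are irreducible, so $\lambda$ is cubic.

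Any symmetry of $X$ fixes the point of angle $4\pi$. If it preserves orientation, it rotates through $2\pi$ there, and so has derivative $I$. By the Riemann--Hurwitz formula, a nontrivial translation cover onto a surface of genus at least two would be unbranched of degree two, and the cone angles of $X$ would occur in equal pairs. This excludes every case of Lemma~\ref{L:reduce}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
We first show that the conditions are necessary. The bound $d\geq2$ and the upper bounds are in \cite[Theorem 1.1 and the discussion following it]{Str}.

If $g=2$, the hyperelliptic involution preserves every holomorphic quadratic differential, so it is a symmetry of the flat surface of $f$. Its conjugate by $f$ is a conformal involution with six fixed points, and is therefore the same involution. So $f$ descends to a sphere with marked points.

If $d=2$ and the foliations are orientable, then $f$ is a virtual lift by \cite{FR}. If they are not orientable, apply \cite{FR} to the double cover that orients them, to see that its periods form a lattice $\Lambda$. Under the map to $\mathbb C/\Lambda$ given by integration, both the lift of $f$ and the deck involution descend, the latter to a map $z\mapsto c-z$. So $f$ descends to a sphere with four marked points.

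Conversely, let $(g,d)$ satisfy the conditions. By Lemma~\ref{L:33} we may assume $(g,d)\neq(3,3)$. By Theorem~\ref{T:criterion}, we need an admissible diagram of genus $g$ that has rank $d/2$ if $d$ is even, and is paired of rank $d$ if $d$ is odd. In Cases 1 and 3 it must also be coherent.

\medskip\noindent{\em Case 1: $d=2r$ with $2\leq r\leq g$.} Starting from $\mathcal D_{2,2}$, apply Move 0 a total of $g-r$ times, beginning at $c_3$. Then apply Move 1 at $c_2$ a total of $r-2$ times. The result is coherent, of genus $g$ and rank $r$. If $r>2$, it is admissible by Lemma~\ref{L:moves}. If $r=2$, then $c_2$ meets $c_1$, $c_3$ and the twin of $c_3$ once each, and it is admissible by Lemma~\ref{L:twin}.

\medskip\noindent{\em Case 2: $d=2r$ with $g<r\leq3g-3$.} Write $r-3$ as a sum of $g-2$ terms from $\{1,2,3\}$, and apply the corresponding moves to $\mathcal D_{2,3}$. The result is admissible by Lemma~\ref{L:moves}.

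\medskip\noindent{\em Case 3: $d$ is odd and $d\leq g$.} Starting from $\mathcal D_{3,3}$, apply Move 0 a total of $g-d$ times, beginning at a curve $c$. For each twin add a parallel copy of $c^*$, and pair the two. This restores the pairing without changing the genus or the rank. Then apply $(d-3)/2$ pairs of Moves 1 at curves of the original chain, as in Lemma~\ref{L:paired}. The result is coherent and paired, of genus $g$ and rank $d$. If $d>3$, it is admissible by Lemma~\ref{L:moves}. If $d=3$, then $g>3$, and Lemma~\ref{L:twin} applies to a neighbor of $c$ as in Case 1.

\medskip\noindent{\em Case 4: $d$ is odd and $g<d\leq3g-3$.} If $g$ is even, write $(d-3)/2$ as a sum of $(g-2)/2$ terms from $\{1,2,3\}$, and start from $\mathcal D_{2,3}$. If $g$ is odd, then $g+2\leq d\leq3g-4$; write $(d-5)/2$ as a sum of $(g-3)/2$ such terms, and start from $\mathcal D_{3,5}$. For each term $k$ apply a pair of Moves $k$, taking the terms equal to $3$ first. By Lemmas~\ref{L:moves} and \ref{L:paired}, the result is admissible and paired, of genus $g$ and rank $d$.
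\end{proof}

\section{Prescribing the stretch factor}

In this section we prove Theorem~\ref{T:lambda}. We use Section 2, but none of the notation of Sections 3--5. We also need the following result of M\"oller \cite[Theorem 2.6]{Mo}; see also \cite[Theorem 2.1]{McM}.

\begin{theorem}[M\"oller]\label{T:Moller}
A connected translation surface $Y$ that does not cover a torus has a translation cover $Y\to Y_{\min}$ that factors through every translation cover $Y\to\Sigma$.
\end{theorem}

Consequently, affine automorphisms of $Y$ descend to $Y_{\min}$. Also $Y_{\min}$ has no nontrivial translation automorphism, so its affine automorphisms are determined by their derivatives. A surface with an affine pseudo-Anosov of non-quadratic stretch factor does not cover a torus, since its periods cannot form a lattice.

Orienting the foliations by a double cover and then passing to the minimal quotient, we obtain a translation surface $X=X_{\min}$ and an affine map $f\colon X\to X$ with derivative $\Delta=\pm\diag(\lambda,\lambda^{-1})$.

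\subsection{Slits}
The {\em holonomy} of an oriented segment is its displacement vector. Given two disjoint embedded segments with equal holonomy and no singular points, the usual {\em slit sum} cuts along both and reglues the banks crosswise. It lowers the Euler characteristic by two, and creates two points of angle $4\pi$ joined by two saddle connections.

Fix nonsingular periodic orbits $O,O'$ of $f$ with different periods. Let $Z$ be the union of $O$, $O'$ and the singularities. Consider the finite cover of $X\setminus Z$ with deck group $H_1(X\setminus Z;\mathbb Z/2)$. Its horizontal flow has no closed orbit, so by Poincar\'e recurrence some horizontal segment joins two distinct points of a short vertical segment. Projecting to $X\setminus Z$, we obtain embedded segments $H$ and $V$ with the same initial point and the same terminal point. Their holonomies are $(\alpha,0)$ and $(0,\beta)$, with $\alpha\beta\neq0$. By the choice of cover, $H+V$ is the mod $2$ boundary of a compact region $R\subset X\setminus Z$. Let $U\subset X\setminus Z$ be a compact neighborhood of $R\cup H\cup V$.

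An {\em $\epsilon$-perturbation} is a pair of segments $(s,t)$ with common initial and terminal points, whose initial point and holonomies are within $\epsilon$ of those of $(H,V)$.

\begin{lemma}\label{L:switch}
Let $\epsilon$ be small, and let $(s,t)$ and $(s',t')$ be $\epsilon$-perturbations with the same pair of holonomies. Place them in two different copies of $X$. Then the slit sums along $t,t'$ and along $s,s'$ are isomorphic translation surfaces, by a map that is the identity outside the copies of $U$.
\end{lemma}

\begin{proof}
The cycle $s+t$ bounds a region close to $R$. If $(s',t')=(s,t)$, exchanging the two copies of that region gives the isomorphism.

In general, $(s',t')$ is the translate of $(s,t)$ by a small vector $w$. Choose a diffeomorphism of $X$ that is supported in $U$ and equals translation by $w$ on a fixed neighborhood of $R\cup H\cup V$. Use it to pull back the translation structure of the second copy. Then $(s',t')$ becomes $(s,t)$, and the two structures still agree on that neighborhood. So the same exchange is an isomorphism.
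\end{proof}

Fix such an $\epsilon$. After decreasing it, we may also fix $r_0>0$ so that the $r_0$-neighborhood of each segment in an $\epsilon$-perturbation is an embedded convex Euclidean disk in $U$. For integers $0\leq j\leq N$, write $|j|_N=\min(j,N-j)$.

\begin{lemma}\label{L:periodic}
There is a constant $C$ with the following property. For every large $N$, and for each of the orbits $O$ and $O'$, there is an $\epsilon$-perturbation $(f^N(t),t)$ such that
\begin{enumerate}[(i)]
\item $t$ has holonomy $v_N=(\Delta^N-I)^{-1}(\alpha,-\beta)$, and
\item for $0\leq j\leq N$, the segment $f^j(t)$ has length at most $C\lambda^{-|j|_N}$, and lies within that distance of the chosen orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $f$ has a Markov partition with primitive transition matrix \cite{FLP}. Choose a finite word that forces a point to lie within $\epsilon$ of the initial point of $V$. Using two connecting words of fixed length, join its ends to a block from the itinerary of the chosen orbit, forming a cyclic word of length $N$. The corresponding point $y$ is fixed by $f^N$, and $f^j(y)$ is within $O(\lambda^{-|j|_N})$ of the orbit.

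As $N\to\infty$ we have $v_N\to(0,\beta)$ and $\Delta^Nv_N\to(\alpha,0)$. So the segment $t$ from $y$ with holonomy $v_N$ is close to $V$, and $f^N(t)$ starts at $y$ and is close to $H$. Their holonomies have the same difference as those of $H$ and $V$, so their terminal points agree. Finally, the coordinates of $\Delta^jv_N$ are $O(\lambda^{j-N})$ and $O(\lambda^{-j})$.
\end{proof}

\subsection{The surfaces}
Choose an integer $q$ so that Lemma~\ref{L:periodic} applies to all $N\geq q$, and so that
\begin{equation}\label{E:q}
C\lambda^{-q}<\operatorname{dist}(U,O\cup O'),\qquad C\lambda^{(1-q)/2}<r_0 .
\end{equation}
Put $n_1=3q$, $n_2=3q+1$ and $\Gamma=\mathbb Z/n_1\sqcup\mathbb Z/n_2$. Define $F(x,i)=(f(x),i+1)$ on $X\times\Gamma$, and call the components of $X\times\Gamma$ {\em sheets}. Given integers $\ell_1\geq1$ and $1\leq\ell_2\leq n_1$, choose three pairs of segments $t,t'$ from Lemma~\ref{L:periodic}, as follows.
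\[
\begin{array}{c|c|c|l}
N&\text{sheet of }t&\text{sheet of }t'&\text{positions in }X\\\hline
n_1n_2&0\in\mathbb Z/n_1&0\in\mathbb Z/n_2&t=t'\\
\ell_2n_2&q\in\mathbb Z/n_2&2q\in\mathbb Z/n_2&t=t'\\
\ell_1n_1&q\in\mathbb Z/n_1&2q\in\mathbb Z/n_1&t\text{ follows }O,\ t'\text{ follows }O'
\end{array}
\]
Call these six sheets {\em special}. Each row determines a family of {\em slits} $F^j(t),F^j(t')$, with {\em phases} $0\leq j<N$.

A slit of phase $j>0$ that lies in a special sheet has $|j|_N\geq q$. By \eqref{E:q}, it follows that
\begin{equation}\label{E:clear}
\text{in a special sheet, the only slit that meets $U$ is the one of phase $0$.}
\end{equation}
Given two slits of phases $j\leq k$, we can apply $F^{-j}$ and use \eqref{E:clear} to see that they are disjoint. Let $Y'$ be the result of performing the slit sums of the first two families, and let $Y$ be the result for all three. The first family joins every sheet of one cycle to every sheet of the other, so both surfaces are connected. Projection to $X$ defines a translation cover $Y'\to X$, and so $Y'_{\min}=X$.

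The map $F$ carries $Y$ to the surface formed using the phases $1,\dots,N$ instead of $0,\dots,N-1$. By \eqref{E:clear} and Lemma~\ref{L:switch}, that surface is isomorphic to $Y$. We obtain an affine map $G\colon Y\to Y$ with derivative $\Delta$. This is a pseudo-Anosov with orientable foliations and stretch factor $\lambda$. In the same way we obtain $G'\colon Y'\to Y'$, which agrees with $F$ on the slits of the third family.

The genus of $Y$ is $g_0+\ell_1n_1+\ell_2n_2$, where $g_0$ does not depend on $\ell_1$ or $\ell_2$. Since $n_1$ and $n_2$ are coprime, it suffices to fix $\ell_2$, and with it $Y'$, and to show that $G$ is not a virtual lift when $\ell_1$ is large. From now on $N=\ell_1n_1$, and slits are those of the third family, regarded as segments in $Y'$. Let $\gamma_j^\pm$ be the two saddle connections of $Y$ created at phase $j$, and let $(x_j,y_j)=\Delta^jv_N$ be their holonomy. The numbers $|y_j/x_j|$ are finite, nonzero and distinct.

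\begin{lemma}\label{L:unique}
For large $N$ and all $j$, the only saddle connections of $Y$ with holonomy $(\pm cx_j,\pm cy_j)$, for some $0<c\leq1$ and some choice of signs, are $\gamma_j^+$ and $\gamma_j^-$.
\end{lemma}

\begin{proof}
Applying $G$ shows that the number of such saddle connections does not depend on $j$. So we may take $j=\lfloor N/2\rfloor$, in which case they have length at most $\delta=C\lambda^{(1-N)/2}$. One that runs along a slit is $\gamma_j^\pm$, because of its slope. Any other contains a segment $\sigma\subset Y'$ whose interior misses the slits, and each of whose endpoints is on a slit or at a singularity of $Y'$. As $Y'$ is fixed and $\delta\to0$, at least one endpoint is on a slit. Choose such an endpoint so that its phase $k$ minimizes $|k|_N$.

We claim that $|k|_N\leq(N-q)/2$. This is clear if $|k|_N<N/4$. Otherwise $\sigma$ and this slit lie within $o(1)$ of $(O\cup O')\times\Gamma$. That finite set misses the singularities of $Y'$ and the cuts made in constructing $Y'$. Hence $\sigma$ lies in a small Euclidean disk in one sheet, and joins two different slits. The phases of two slits in one sheet differ by at least $q$, so one of them is at least $q/2$ away from $N/2$. This proves the claim.

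If $k\leq N/2$, apply $(G')^{-k}$ to $\sigma$. By \eqref{E:q}, the image has length at most $\lambda^{|k|_N}\delta<r_0$. It starts on a slit of phase $0$ and is not contained in that slit. By the choice of $k$, it ends on a slit or at a singularity. This contradicts \eqref{E:clear} and the choice of $r_0$. If $k>N/2$, apply $(G')^{N-k}$, and argue in the same way with the phases $1,\dots,N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lambda}]
We exclude the three possibilities in Lemma~\ref{L:reduce} for large $N$. An orientation reversing symmetry would produce a saddle connection with holonomy $\pm(x_j,-y_j)$, contrary to Lemma~\ref{L:unique}.

Next suppose that $p\colon Y\to\Sigma$ is a translation cover of degree at least two, and fix $j$. If $p$ is unbranched at both endpoints of $\gamma_j^+$, then $p(\gamma_j^+)$ joins singularities. Each of its lifts then begins with a saddle connection of holonomy $c(x_j,y_j)$, where $0<c\leq1$. By Lemma~\ref{L:unique}, the initial point of $\gamma_j^+$ is the only point in its fiber, and so $p$ has degree one.

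Hence $p$ is branched at an endpoint of $\gamma_j^\pm$. The image of that endpoint is nonsingular, and so $p\circ\gamma_j^+=p\circ\gamma_j^-$. As this holds for every $j$, we may undo the slit sums and obtain a translation cover $Y'\to\Sigma$ that identifies $F^j(t)$ with $F^j(t')$. By Theorem~\ref{T:Moller}, the projection $Y'\to X$ factors through this cover, so $f^j(t)=f^j(t')$. This is false for $j=\lfloor N/2\rfloor$, when one segment is close to $O$ and the other is close to $O'$.

Finally, suppose that $Y$ has a symmetry with derivative $-I$. By Lemma~\ref{L:unique} it preserves each pair $\{\gamma_j^+,\gamma_j^-\}$. Undoing the slit sums, we obtain a symmetry $\tau$ of $Y'$, with derivative $-I$, that takes each $F^j(t)$ to itself or to $F^j(t')$. In the first case $\tau$ fixes the midpoint of the slit. It has at most $2\operatorname{genus}(Y')+2$ fixed points, so the second case occurs for some $j$ with $|j|_N\geq N/4$.

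Now $\tau$ descends to an automorphism $\iota$ of $X$ with derivative $-I$, and we have shown that $\iota(O)$ comes within $2C\lambda^{-N/4}$ of $O'$. Since affine automorphisms of $X$ are determined by their derivatives, $\iota$ is independent of $N$ and commutes with $f$. Thus $\iota(O)$ is a periodic orbit with the period of $O$, and so it is at a fixed positive distance from $O'$. For large $N$ this is a contradiction.
\end{proof}

\end{document}
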